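# The centralizer construction for the orthogonal and symplectic quantum groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We carry out Olshanski's centralizer construction for the Drinfeld–Jimbo algebras $\mathrm U_q(\mathfrak g_N)$, where $\mathfrak g_N$ is $\mathfrak o_N$ or $\mathfrak{sp}_N$. In all three series $B$, $C$, $D$, the limit of the centralizers is the tensor product of a polynomial algebra and one and the same algebra $\mathrm Y_m$. Up to its Cartan part, $\mathrm Y_m$ is the coideal subalgebra of $\mathrm U_q(\widehat{\mathfrak{sl}}_{2m})$ attached to the half-turn of the affine Dynkin diagram. At every finite rank the centralizer is generated by the image of $\mathrm Y_m$ and Casimir elements. In particular, $\mathrm U_q(\mathfrak{sp}_{2m})$ and $\mathrm U_q(\mathfrak o_{2m})$ are quotients of $\mathrm Y_m$, and the branching multiplicity spaces provide irreducible skew representations of $\mathrm Y_m$.

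*Key words:* centralizer construction; quantum symmetric pair; twisted Yangian; skew representations

## 1 Introduction

The Yangians can be found inside the enveloping algebras of the classical Lie algebras. Olshanski [O1] showed that the centralizers of $\mathfrak{gl}_n$ in $\mathrm U(\mathfrak{gl}_{m+n})$ have a limit as $n\to\infty$, and that this limit is the tensor product of a polynomial algebra and $\mathrm Y(\mathfrak{gl}_m)$. The same procedure for the pairs $\mathfrak g_n\subset\mathfrak g_{2m+n}$ of orthogonal or symplectic Lie algebras produces the twisted Yangians; see Olshanski [O2] and Molev and Olshanski [MO]. This explains why the twisted Yangians act on branching multiplicity spaces. The resulting skew representations were studied by Molev [M].

Hopkins and Molev [HM] began the quantum version of this theory. Using a quantum Sylvester theorem, they embedded the $q$-Yangian into a limit of centralizers in $\mathrm U_q(\mathfrak{gl}_{m+n})$, and they stated a tensor product decomposition as a conjecture. Their argument starts from the evaluation homomorphism. In types $B$, $C$, $D$ this starting point is missing. The twisted $q$-Yangians of Molev, Ragoucy and Sorba [MRS] have a rich calculus of minors [JZ], but they evaluate onto the nonstandard algebras $\mathrm U'_q(\mathfrak o_N)$ and $\mathrm U'_q(\mathfrak{sp}_N)$. Moreover, the Dynkin diagram of $\mathfrak g_{2m+n}$ offers no copy of $\mathrm U_q(\mathfrak g_{2m})$ commuting with $\mathrm U_q(\mathfrak g_n)$, but only $\mathrm U_q(\mathfrak{gl}_m)$. To our knowledge, the limit of the centralizers in the Drinfeld–Jimbo algebras of these types has not been determined.

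In this paper we determine it. The parameter $q$ is an indeterminate and $m\geqslant3$. As in [HM], we take the centralizers $\mathrm A_m(n)$ in a subalgebra with a smaller Cartan part, and in the orthogonal case we use the analogue of invariance under the full orthogonal group (Definition 2.1). We construct homomorphisms
$$\Phi_n:\ \Lambda\otimes\Lambda\otimes \mathrm Y_m\to \mathrm A_m(n), \tag{1.1}$$
where $\Lambda$ is a polynomial algebra in countably many variables. Its two copies are sent to Casimir elements of $\mathrm U_q(\mathfrak g_{2m+n})$ and of $\mathrm U_q(\mathfrak g_n)$. We prove that (1.1) is surjective for every $n$ (Theorem 5.3), and that in the limit it gives an isomorphism
$$\mathrm A_m\cong\Lambda\otimes\Lambda\otimes \mathrm Y_m \tag{1.2}$$
(Theorem 5.5). This is the quantum form of the Molev–Olshanski theorem. The algebra $\mathrm Y_m$ corresponds to the diagram $A^{(1)}_{2m-1}$ with the involution $i\mapsto i+m$, which is not one of the Satake diagrams of [MRS]. It is the same algebra for all three series. For $n=0$ we obtain evaluation homomorphisms from $\mathrm Y_m$ onto $\mathrm U_q(\mathfrak{sp}_{2m})$ and $\mathrm U_q(\mathfrak o_{2m})$ (Proposition 3.3). The irreducibility of the skew representations follows in Theorem 6.1.

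The algebra $\mathrm Y_m$ itself is known. It belongs to Kolb's theory of quantum symmetric Kac–Moody pairs, and it is a quantized generalized intersection matrix algebra; see [K, Section 12] and [GHX]. The symplectic and orthogonal quotients of the corresponding Lie algebra appear in the work of Gao and Xia [GX].

Our homomorphism comes from the braid group rather than from minors. We use the fact that the braid group of type $B_m$ contains the rotation of an annulus [KP]. The structure theorems are proved by specialization to the dual Poisson group of De Concini, Kac and Procesi [DKP, DP]. There the centralizer becomes the algebra of Gram coefficients of a twisted polygon in which any $m$ consecutive vectors span an isotropic subspace. Such polygons generalize the Lagrangian configurations of Conley and Ovsienko [CO]. To return to generic $q$ we use a filtration of Joseph and Letzter [JL2] together with all of its rotations.

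## 2 Definitions and preliminaries

Fix $m\geqslant3$, and let $N=2m+n$ with $n\geqslant0$. Let $G_N$ be the complex group $O_N$ or $Sp_N$, let $G$ be its identity component, and put $r=\lfloor N/2\rfloor$. Let $P$ be the lattice with orthonormal basis $\varepsilon_1,\dots,\varepsilon_r$, and let $\mathbb Z^m\subset P$ be spanned by the first $m$ basis vectors. The simple roots are $\alpha_i=\varepsilon_i-\varepsilon_{i+1}$ for $i<r$, together with $\alpha_r=\varepsilon_r$, $2\varepsilon_r$ or $\varepsilon_{r-1}+\varepsilon_r$ in type $B$, $C$ or $D$. Whenever $n$ varies, the type stays fixed.

The algebra $\mathrm U=\mathrm U_q(\mathfrak g_N)$ over $\mathbb K=\mathbb C(q^{1/2})$ has generators $E_i,F_i$ and $K_\lambda$, $\lambda\in P$. We use the conventions of [J], so that $K_\lambda E_i=q^{(\lambda,\alpha_i)}E_iK_\lambda$ and
$$\Delta E_i=E_i\otimes1+K_{\alpha_i}\otimes E_i,\qquad \Delta F_i=F_i\otimes K_{-\alpha_i}+1\otimes F_i .$$
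All modules are of type 1. Put $\tilde F_i=F_iK_{\alpha_i}$. The algebra $\mathrm U$ is graded by $P/2P$, with $E_i,\tilde F_i$ of degree $0$ and $K_\lambda$ of degree $\lambda$. Its component of degree $0$ is denoted by $\mathrm U^{\rm ev}$.

Let $J$ index the simple roots lying in the span of $\varepsilon_{m+1},\dots,\varepsilon_r$. The subalgebra $\mathrm U'=\mathrm U_q(\mathfrak g_n)$ is generated by the $E_j,F_j$ with $j\in J$ and the $K_{\pm\varepsilon_j}$ with $j>m$.

We also need an automorphism $\sigma$ of $\mathrm U$. In type $D$ it interchanges the nodes $r-1$ and $r$ and changes the sign of $\varepsilon_r$. In type $B$ it changes the signs of $E_r,F_r$ and fixes the other generators. In type $C$ it is the identity.

**Definition 2.1.** Let $\tilde{\mathrm U}\supset\mathrm U^{\rm ev}$ be the subalgebra generated by
$$E_i,\ \tilde F_i\quad(1\leqslant i\leqslant r),\qquad K_{\pm\varepsilon_j}\quad(j\leqslant m),\qquad K_{\pm2\varepsilon_j}\quad(j>m).$$
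Filter it by setting $\deg E_j=\deg\tilde F_j=0$ for $j\in J$ and giving degree $1$ to the other generators. The *centralizer* $\mathrm A_m(n)$ consists of the elements of $\tilde{\mathrm U}$ which commute with $\mathrm U'$ and, if $n\geqslant1$, are fixed by $\sigma$.

From now on "degree" refers to this filtration. We recall the standard facts that will be used.

**Braid group action** [J, Chapter 8]. For each signed permutation $w$ of the $\varepsilon_i$ there is an automorphism $T_w$ of $\mathrm U$, and $T_{ww'}=T_wT_{w'}$ when the lengths add. Here the length is the number of positive roots made negative. In type $D$ the sign change of $\varepsilon_r$ has length $0$ and acts by $\sigma$. We write $T_i=T_{s_i}$. We have $T_w(K_\lambda)=K_{w\lambda}$ and
$$T_i(E_i)=-\tilde F_i,\qquad T_i(F_i)=-K_{-\alpha_i}E_i .$$
If $w\alpha_i>0$, then $T_w(E_i)\in\mathrm U^+$ and $T_w(F_i)\in \mathrm U^-$. Moreover,
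$$T_w(E_i)=E_j,\quad T_w(F_i)=F_j\qquad\text{if } w\alpha_i=\alpha_j. \tag{2.1}$$
Consequently, if $\gamma$ is the positive one of the roots $\pm w\alpha_i$, then
$$T_w(E_i),\ T_w(\tilde F_i)\ \in\ \mathrm U^+_\gamma\ \cup\ \mathrm U^-_{-\gamma}K_\gamma\ \cup\ K_{-2\gamma}\mathrm U^+_\gamma . \tag{2.2}$$

**Adjoint action** [JL1]. If $x$ has weight $\mu$, then
$$\operatorname{ad}E_i(x)=E_ix-q^{(\alpha_i,\mu)}xE_i,\qquad \operatorname{ad}F_i(x)=q^{-(\alpha_i,\mu)}\tilde F_ix-x\tilde F_i. \tag{2.3}$$
Call $x$ *$i$-finite* if it generates a finite-dimensional space under these two operators. The $i$-finite elements form a subalgebra. It contains $E_j,\tilde F_j$ for $j\ne i$, the $K_{-2\lambda}$ with $(\lambda,\alpha_i)\geqslant0$, and the $E_iK_{-2\lambda}$, $\tilde F_iK_{-2\lambda}$ with $(\lambda,\alpha_i)>0$. An element which is $i$-finite for all $i$ is *ad-finite*: it generates a finite-dimensional $\operatorname{ad}\mathrm U$-module.

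**Specialization** [DP, Section 12]. A reduced word for the longest element gives an ordering $\gamma_1,\dots,\gamma_t$ of the positive roots and root vectors $E_{\gamma_k}=T_{i_1}\cdots T_{i_{k-1}}(E_{i_k})$, and similarly $\tilde F_{\gamma_k}$. Put $q_\gamma=q^{(\gamma,\gamma)/2}$. The ordered monomials
$$\prod_\gamma\big((q_\gamma-q_\gamma^{-1})\tilde F_\gamma\big)^{k_\gamma}\ K_\lambda\ \prod_\gamma\big((q_\gamma-q_\gamma^{-1})E_\gamma\big)^{l_\gamma} \tag{2.4}$$
form a basis of $\mathrm U$. Call $x$ *integral* if its coordinates in this basis are regular at $q^{1/2}=1$. The integral elements form a subring which is independent of the reduced word and stable under all $T_w^{\pm1}$. Its specialization $\bar{\mathrm U}$ at $q^{1/2}=1$ is commutative.

We write $\bar x$ for the specialization of $x$, and $\xi_\gamma,\zeta_\gamma$ for those of the rescaled $E_\gamma,\tilde F_\gamma$. The integral elements of a finite-dimensional subspace specialize to a space of the same dimension. This gives the following principle.

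> **(S)** Let $Z\subset\mathrm U$ be a subspace and let $x_1,\dots,x_h\in Z$ be integral. If every integral element of $Z$ specializes into the span of the $\bar x_i$, then the $x_i$ span $Z$.

Put $|\lambda|=\sum_i\lambda_i$. For $x$ in $\mathrm U$ or $\bar{\mathrm U}$, let $\nu(x)$ be the maximum of $-|\lambda|$ over the monomials (2.4) occurring in $x$. Moving $E_i$ past $\tilde F_i$ produces only multiples of $1$ and $K_{2\alpha_i}$ as extra terms, and $|\alpha_i|\geqslant0$. Hence
$$\nu(xy)\leqslant\nu(x)+\nu(y),\qquad \nu(\bar x)\leqslant\nu(x),\qquad \nu(x)\leqslant2\deg x .$$
The first inequality is an equality in $\bar{\mathrm U}$. The operators (2.3) do not increase $\nu$, and neither do the $T_i$ with $i<r$.

**The matrix $L$** [J, Chapter 7 and 8.30]. Let $M$ be a finite-dimensional module with weights in $P$. The square of the braiding on $M\otimes M'$ is given, for all $M'$, by one matrix
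$$L_M=u_-\,h\,u_+\in\operatorname{End}M\otimes\mathrm U^{\rm ev}.$$
Here $h$ equals $K_{-2\mu}$ on the weight space $M_\mu$. The unitriangular factors come from the quasi-$R$-matrix $\Theta$. The entries of $u_-$ are polynomials in the $E_i$, and those of $u_+$ are polynomials in the $\tilde F_i$. In a basis of a standard lattice of $M$ all entries are integral, and the product formula for $\Theta$ gives
$$\bar u_-=\exp(-\xi_{\gamma_t}f_{\gamma_t})\cdots\exp(-\xi_{\gamma_1}f_{\gamma_1}),\qquad \bar u_+=\exp(-\zeta_{\gamma_t}e_{\gamma_t})\cdots\exp(-\zeta_{\gamma_1}e_{\gamma_1}), \tag{2.5}$$
where $e_\gamma,f_\gamma\in\mathfrak g_N$ are the classical root vectors.

We write $L=L_V$ for the vector representation $V$. Its basis is $v_1,\dots,v_N$. For $i\leqslant r$ and $i'=N+1-i$, the vectors $v_i$ and $v_{i'}$ have weights $\varepsilon_i$ and $-\varepsilon_i$. At $q=1$ we normalize them by $\langle v_{i'},v_i\rangle=1$ and $e_{\alpha_1}v_2=v_1$.

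By (2.5), the matrix $\bar L$ identifies the specialization of $\mathrm U^{\rm ev}$ with the algebra of functions on the big cell $\Omega=N_-TN_+\subset G$. Since $L$ commutes with $\Delta(\mathrm U)$, we have
$$(1\otimes\operatorname{ad}x)\,L^k=\sum S(x_{(1)})\,L^k\,x_{(2)}, \tag{2.6}$$
where on the right $\mathrm U$ acts in $V$. The operators (2.3) preserve integrality, because $\bar{\mathrm U}$ is commutative. By (2.6) they specialize to the derivations of $\mathbb C[\Omega]$ given by $\bar L\mapsto[\bar L,e_{\alpha_i}]$ and $\bar L\mapsto[\bar L,f_{\alpha_i}]$. In the orthogonal case $\sigma$ conjugates $L$ by a reflection. This reflection interchanges $v_r$ and $v_{r'}$ in type $D$, and negates the middle basis vector in type $B$.

**Casimir elements** [D]. The quantum trace of $L_M$ is central. It acts on the module of highest weight $\lambda$ by the value of the character of $M$ at $q^{-2(\lambda+\rho)}$. An integer combination of these traces, for constituents $M$ of $V^{\otimes j}$ with $j\leqslant k$, gives after a constant shift the central element $p_k$ with eigenvalues
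$$\sum_{i=1}^r\big(q^{2k(\lambda_i+\rho_i)}+q^{-2k(\lambda_i+\rho_i)}-q^{2k\rho_i}-q^{-2k\rho_i}\big). \tag{2.7}$$
It is integral and is fixed by $\sigma$ and all $T_w$. We have $\bar p_k=\operatorname{tr}\bar L^k-N$ and $\nu(p_k)\leqslant2k$. Let $L'$ and $p'_k$ be the corresponding objects for $\mathrm U'$, with $p'_k=0$ for $n\leqslant1$. The factorization of $L_M$ shows that the degrees of $p_k$, $p'_k$ and the entries of $L^k$ are bounded independently of $n$.

The following is a form of the description of the braid group action in [DKP].

**Lemma 2.2.** *We have $T_w(L)=g_w^{-1}Lg_w$, where $g_w^{\pm1}$ have integral entries and*
$$\bar g_w\in \dot wN_-\ \cap\ \bar u_+^{-1}\dot wN_+ \tag{2.8}$$
*for a constant representative $\dot w\in G_N$ of $w$. If $w=s_{i_1}\cdots s_{i_k}$ is reduced, then the entries of $g_w^{\pm1}$ are polynomials in $\tilde F_{i_1},\dots,\tilde F_{i_k}$, and*
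$$\bar g_w=\exp(\zeta_{\gamma_1}e_{\gamma_1})\cdots\exp(\zeta_{\gamma_k}e_{\gamma_k})\,\dot w. \tag{2.9}$$

*Proof.* The automorphism $T_i$ is implemented by an operator $\mathbf T_i$ on finite-dimensional modules. By [L, 5.3.4], this operator acts on a tensor product as $(\mathbf T_i\otimes\mathbf T_i)\Theta_i^{-1}$, where $\Theta_i$ is the factor of $\Theta$ belonging to $\alpha_i$. It commutes with $L$. Hence the claim holds for $w=s_i$, with
$$g_{s_i}=(T_i\otimes T_i)(\Theta_i^{-1})\,(\mathbf T_i\otimes1),\qquad \bar g_{s_i}=\exp(\zeta_{\alpha_i}e_{\alpha_i})\,\dot s_i .$$
The recursion $g_{s_iw}=g_{s_i}T_i(g_w)$ gives the statements about reduced words. The roots $w^{-1}\gamma_j$ are negative for $j\leqslant k$ and positive for $j>k$. So (2.8) follows from (2.5) and (2.9). In type $D$, a final factor $\sigma$ multiplies $g_w$ on the right by a constant matrix which normalizes $N_\pm$. $\square$

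## 3 Homomorphisms into the centralizers

Define $\eta_i\in\mathbb Z^m$ for $i\in\mathbb Z/2m$ by $\eta_i=\varepsilon_i$ for $1\leqslant i\leqslant m$ and $\eta_{i+m}=-\eta_i$. Put $\beta_i=\eta_i-\eta_{i+1}$. Thus $\beta_i=\alpha_i$ for $1\leqslant i<m$, while $\beta_m=\varepsilon_1+\varepsilon_m$.

**Definition 3.1.** The algebra $\mathrm Y_m$ is generated by the group algebra $\mathrm R=\bigoplus_{\lambda\in\mathbb Z^m}\mathbb K K_\lambda$ and elements $b_i$, $i\in\mathbb Z/2m$, subject to the relations
$$
\begin{gathered}
K_\lambda b_i=q^{(\lambda,\beta_i)}b_iK_\lambda,\qquad [b_i,b_{i+m}]=\frac{K_{\beta_i}-K_{-\beta_i}}{q-q^{-1}},\\
[b_i,b_j]=0\qquad(j\ne i\pm1,\ i+m),\\
b_i^2b_j-(q+q^{-1})\,b_ib_jb_i+b_jb_i^2=0\qquad(j=i\pm1).
\end{gathered}
$$

Let $\hat E_i,\hat F_i,\hat K_i$ be the generators of $\mathrm U_q(\widehat{\mathfrak{sl}}_{2m})$. By [K, Section 7], the assignments
$$b_i\mapsto\hat F_i+\hat E_{i+m}\hat K_i^{-1},\qquad K_{\beta_i}\mapsto\hat K_{i+m}\hat K_i^{-1}$$
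identify the subalgebra generated by the $b_i$ and $K_{\beta_i}$ with a coideal subalgebra of $\mathrm U_q(\widehat{\mathfrak{sl}}_{2m})$. The $\beta_i$ span a sublattice of index two in $\mathbb Z^m$. Our proofs will not use this identification.

Let $w_j$ be the sign change of $\varepsilon_j$, and put $c=s_1\cdots s_{m-1}w_m$. Then $c\eta_i=\eta_{i+1}$, and $c$ fixes $\varepsilon_j$ for $j>m$. Let $\kappa$ be the length of $w_m$. Counting inversions, we find that $c$ has length $m-1+\kappa$ and that $c^m=w_1\cdots w_m$ has length $m(m-1+\kappa)$. Hence the automorphism
$$\Pi=T_c=T_1\cdots T_{m-1}T_{w_m}$$
satisfies $\Pi^m=T_{c^m}$. Since $c^m\alpha_1=-\alpha_1$, we can write $c^m=s_1w$ with $w\alpha_1=\alpha_1$ and with the lengths adding. So (2.1) gives
$$
\begin{gathered}
\Pi(E_i)=E_{i+1},\qquad\Pi(F_i)=F_{i+1}\qquad(i\leqslant m-2),\\
\Pi^m(E_1)=-F_1K_{\alpha_1},\qquad\Pi^m(F_1)=-K_{-\alpha_1}E_1.
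\end{gathered}\tag{3.1}
$$
Also by (2.1), $\Pi$ fixes $\mathrm U'$ pointwise. It commutes with $\sigma$ when $n\geqslant1$. Therefore it preserves $\mathrm A_m(n)$. The coefficients of a root in the simple roots are at most $2$, so (2.2) gives a constant $C$, independent of $n$, such that
$$\deg\Pi(x)\leqslant C\deg x. \tag{3.2}$$

**Theorem 3.2.** *There is a homomorphism $\varphi_n:\mathrm Y_m\to\mathrm A_m(n)$ such that $K_\lambda\mapsto K_\lambda$ and*
$$
\begin{gathered}
b_i\mapsto E_i,\qquad b_{m+i}\mapsto F_i\qquad(1\leqslant i<m),\\
b_m\mapsto(-q)^r\,\Pi(E_{m-1})K_{\varepsilon_1},\qquad b_{2m}\mapsto(-q)^{-r}K_{-\varepsilon_1}\Pi(F_{m-1}).
\end{gathered}
$$

*Proof.* Put $\mathcal E=\Pi(E_{m-1})$ and $\mathcal F=\Pi(F_{m-1})$. All the proposed images lie in $\mathrm A_m(n)$ and have the right weights. The relations which involve neither $b_m$ nor $b_{2m}$ hold in $\mathrm U_q(\mathfrak{gl}_m)$.

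Let $2\leqslant j\leqslant m-1$. Applying $\Pi$ to the relations between the nodes $m-1$ and $j-1$ gives the required relations between $\mathcal E,\mathcal F$ and $E_j,F_j$. The factors $K_{\pm\varepsilon_1}$ do not affect them, since they commute with $E_j$ and $F_j$. The commutator of the images of $b_m$ and $b_{2m}$ is $[\mathcal E,\mathcal F]=\Pi([E_{m-1},F_{m-1}])$, as required.

It remains to check the relations of $b_m,b_{2m}$ with $b_{m+1},b_1$. Since $m\geqslant3$, formulas (3.1) give
$$\Pi^{m-1}:\ (E_1,F_1,E_2,F_2)\mapsto(\mathcal E,\ \mathcal F,\ -F_1K_{\alpha_1},\ -K_{-\alpha_1}E_1).$$
So these four elements satisfy the mixed relations required of $b_m,b_{2m},b_{m+1},b_1$. A relation which is homogeneous in each of two elements $x,y$ of weights $\mu,\mu'$ also holds for $xK_\lambda$ and $yK_{\lambda'}$, provided that $(\lambda,\mu')=(\lambda',\mu)$. Up to scalars, we pass to the proposed images by multiplying the elements of weight $\pm\beta_m$ by $K_{\pm\varepsilon_1}$, and those of weight $\pm\alpha_1$ by $K_{\pm\alpha_1}$. The condition holds because $(\varepsilon_1,\alpha_1)=(\alpha_1,\beta_m)=1$. $\square$

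A nonzero scalar multiple of some $K_\lambda$ with $\lambda\in\mathbb Z^m$ will be called a *unit*. By (3.1),
$$\Pi\big(\varphi_n(b_i)\big)\ \text{ is a unit times }\ \varphi_n(b_{i+1})\qquad(i\in\mathbb Z/2m). \tag{3.3}$$

**Proposition 3.3.** *The evaluation homomorphisms $\varphi_0:\mathrm Y_m\to\mathrm U_q(\mathfrak{sp}_{2m})$ and $\varphi_0:\mathrm Y_m\to\mathrm U_q(\mathfrak o_{2m})$ are surjective.*

*Proof.* In type $D$ we have $T_{m-1}\sigma(E_{m-1})=E_m$. In type $C$, (2.1) gives
$$T_{m-1}T_m(E_{m-1})=T_m^{-1}(E_{m-1})=\operatorname{ad}E_{m-1}(E_m).$$
Each of $T_{m-2},\dots,T_1$ then acts in turn as the corresponding $\operatorname{ad}E_i$. So $\Pi(E_{m-1})$ is a nonzero vector of $\operatorname{ad}\mathrm U_q(\mathfrak{gl}_m)(E_m)$. This is a finite-dimensional lowest weight module, hence irreducible. Therefore the image of $\varphi_0$ contains $E_m$.

The anti-automorphism given by $E_i\leftrightarrow F_i$, $K_\lambda\mapsto K_{-\lambda}$ and $q^{1/2}\mapsto q^{-1/2}$ commutes with all $T_w$. It therefore preserves the image, which thus contains $F_m$ as well. $\square$

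Put
$$\hat{\mathrm Y}=\mathbb K[x_1,x_2,\dots]\otimes\mathbb K[x'_1,x'_2,\dots]\otimes\mathrm Y_m ,$$
and extend $\varphi_n$ to $\Phi_n:\hat{\mathrm Y}\to\mathrm A_m(n)$ by $x_k\mapsto p_k$ and $x'_k\mapsto p'_k$.

We now connect different values of $n$. Let $n\geqslant2$. The elements $E_i,F_i,K_{\pm\varepsilon_i}$ with $i\geqslant2$ generate a subalgebra $\mathrm U_1$, which we identify with $\mathrm U_q(\mathfrak g_{N-2})$ by shifting the indices. The Harish-Chandra homomorphism $\chi$ maps the centralizer of $K_{\varepsilon_1}$ onto $\mathrm U_1[K_{\pm\varepsilon_1}]$. It deletes those monomials (2.4) which contain a root involving $\varepsilon_1$.

Let $\tau=s_1\cdots s_m$. The automorphism $T_\tau$ sends $K_{\varepsilon_{m+1}}$ to $K_{\varepsilon_1}$ and fixes $\mathrm U_q(\mathfrak g_{n-2})$ pointwise. It commutes with $\sigma$ if $n\geqslant3$. We obtain a homomorphism
$$\chi T_\tau:\ \mathrm A_m(n)\to\mathrm A_m(n-2)[K_{\pm\varepsilon_1}].$$
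Setting $K_{\varepsilon_1}=1$ gives a homomorphism $o_n:\mathrm A_m(n)\to\mathrm A_m(n-2)$.

**Proposition 3.4.** *We have $o_n\Phi_n=\Phi_{n-2}$. Moreover, $\chi T_\tau$ maps $\operatorname{im}\Phi_n$ into $(\operatorname{im}\Phi_{n-2})[K_{\pm\varepsilon_1}]$.*

*Proof.* By (2.1), $T_\tau$ raises the indices of the generators of $\mathrm U_q(\mathfrak{gl}_m)$ by one, so both claims hold for them.

Put $T=T_{w_{m+1}}$. Then $\Pi=T_\tau TT_m$, and the analogue of $\Pi$ for $\mathrm U_1$ is $\Pi_1=T_2\cdots T_mT$. For $i<m$, the automorphism $T$ commutes with $T_i$, and $T_\tau T_i=T_{i+1}T_\tau$. Therefore
$$T_1^2\,\Pi_1T_\tau=T_1T_\tau\,T_1\cdots T_{m-1}\,TT_m=T_\tau\Pi .$$
The restriction of $\chi T_1^2$ to $\mathrm U_1$ is a homomorphism which fixes all generators except $E_2$ and $F_2$. From $T_1(E_2)=E_1E_2-q^{-1}E_2E_1$ and $T_1(F_2)=F_2F_1-qF_1F_2$ we get
$$\chi T_1^2(E_2)=q^{-1}[T_1(E_2),F_1]K_{\alpha_1}=-q^{-1}E_2,\qquad \chi T_1^2(F_2)=qK_{-\alpha_1}[E_1,T_1(F_2)]=-qF_2 .$$
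The element $\Pi_1(E_m)$ is linear in $E_2$. Hence $\chi T_\tau\Pi(E_{m-1})=-q^{-1}\Pi_1(E_m)$, and likewise $\chi T_\tau\Pi(F_{m-1})=-q\,\Pi_1(F_m)$. This proves that $\chi T_\tau\varphi_n=\varphi_{n-2}$.

Finally, $T_\tau$ fixes $p_k$. It also maps the positive part of $\mathrm U'$ into $\mathrm U^+$. So $\chi T_\tau(p'_k)$ is the Harish-Chandra projection of $p'_k$ inside $\mathrm U'$, with $K_{\varepsilon_{m+1}}$ replaced by $K_{\varepsilon_1}$. By (2.7), the images of $p_k$ and $p'_k$ differ from their analogues for $n-2$ by Laurent polynomials in $K_{\varepsilon_1}$ which vanish at $1$. $\square$

## 4 Classical limit of the centralizers

In this section $n\geqslant1$. Write $V=V_+\oplus V_0\oplus V_-$, where $V_+$ and $V_-$ are spanned by the first $m$ and the last $m$ basis vectors. The *corner* of a matrix is its $2m\times2m$ submatrix on $V_+\oplus V_-$.

Let $\mathrm F_k(n)$ be the space of ad-finite elements $x\in\mathrm A_m(n)\cap\mathrm U^{\rm ev}$ with $\nu(x)\leqslant2k$. Then $\mathrm F_k(n)\mathrm F_l(n)\subset\mathrm F_{k+l}(n)$. The space $\mathrm F_k(n)$ contains $p_k$, and by (2.6) it contains the corner entries of $L^k$.

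**Lemma 4.1.**

(i) *Every integral element of $\mathrm F_D(n)$ specializes to a linear combination of products of the $\bar p_k$ and the corner entries of the $\bar L^k$, $k\geqslant1$, in which the indices $k$ add up to at most $D$.*

(ii) *For each $D$ there is $D'$, independent of $n$, with the following property. If $x\in\mathrm A_m(n)$ has degree at most $D$ and is homogeneous for the grading by $P/2P$, then $x\in K_\mu\mathrm F_{D'}(n)$ for some $\mu\in\mathbb Z^m$.*

*Proof.* (i) Let $x\in \mathrm F_D(n)$ be integral. The function $\bar x$ on $\Omega$ lies in a finite-dimensional space which is stable under infinitesimal conjugation. Consider the union of the polar divisors in $G$ of the elements of this space. The conjugation vector fields are tangent to it, since otherwise they would raise the order of a pole indefinitely. So this union is stable under conjugation. Every conjugacy class meets $\Omega$, so the union is empty. Thus $\bar x\in\mathbb C[G]$, and $\bar x$ is invariant under conjugation by $G_n$.

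The space of $f\in\mathbb C[G]$ with $\nu(f)\leqslant2D$ is stable under left translations by $N_-T$, right translations by $TN_+$, and infinitesimal conjugation. It is therefore a $G\times G$-submodule, that is, a sum of Peter–Weyl components. The component of highest weight $\lambda$ contains $K_{-2\lambda}$, so it can occur only if $|\lambda|\leqslant D$. Since $\bar x$ is fixed by $\sigma$, every component of $\bar x$ satisfies $\sum_i|\lambda_i|\leqslant D$. Hence $\bar x$ is a polynomial of degree at most $D$ in the matrix entries. By reductivity, this polynomial may be chosen to be $G_n$-invariant on $\operatorname{End}V$.

By the first fundamental theorem for $G_n$ [P], such a polynomial is a combination of products of traces and corner entries of words in $\bar L$, its adjoint, and the projection onto $V_0$. Write this projection as $1$ minus the projection onto $V_+\oplus V_-$. On $G$ the adjoint of $\bar L$ is $\bar L^{-1}$. This leaves only traces and corner entries of powers of $\bar L$. Those of $\bar L^{-k}$ agree up to sign with those of $\bar L^k$, which proves (i).

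(ii) After multiplying by a unit of degree at most $m$, we may assume that $x\in\mathrm U^{\rm ev}$. Put $\omega=m\varepsilon_1+(m-1)\varepsilon_2+\dots+\varepsilon_m$. Then $(\omega,\alpha_i)=0$ for $i\in J$, and $(\omega,\alpha_i)>0$ for $i\notin J$. The element $xK_{-2l\omega}$ commutes with $\mathrm U'$, so it is $i$-finite for $i\in J$.

Let $i\notin J$. In each monomial of $x$, attach one factor $K_{-2\omega}$ to every occurrence of $E_i$ or $\tilde F_i$, and collect the remaining Cartan factors. If $l$ is large in terms of $D$ alone, the result is a product of $i$-finite elements. Finally, $\nu(xK_{-2l\omega})$ is bounded in terms of $D$. $\square$

We now choose generators adapted to $\Pi$. Define vectors $a_j$, $j\in\mathbb Z$, with coordinates in $\bar{\mathrm U}$ by
$$a_j=v_{j'},\quad a_{m+j}=\bar u_+^{-1}v_j\quad(1\leqslant j\leqslant m),\qquad a_{j+2m}=\bar L^{-1}a_j\quad(j\in\mathbb Z).$$
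Put $s_{ij}=\langle a_i,a_j\rangle$. Then $s_{i+2m,j+2m}=s_{ij}$, and $s_{ij}$ has weight $-\eta_i-\eta_j$. For $1\leqslant i,j\leqslant m$ we have
$$s_{i,m+j}=\langle v_{i'},\bar u_+^{-1}v_j\rangle,\qquad s_{m+i,2m+j}=\langle v_i,h^{-1}\bar u_-^{-1}v_{j'}\rangle .$$
Since $\bar u_\pm$ are unitriangular and $V_\pm$ are isotropic, this gives
$$s_{ij}=0\quad(|i-j|<m),\qquad s_{j,m+j}=1,\quad s_{m+j,2m+j}=\pm K_{-2\varepsilon_j}\quad(1\leqslant j\leqslant m). \tag{4.1}$$
Note also that $s_{1,m+2}=\zeta_{\alpha_1}$. By (4.1), for $0\leqslant j-i<m$,

> $(*)$ a vector in the span of $a_i,\dots,a_j$ is orthogonal to $a_{i+m},\dots,a_{j+m-1}$ if and only if it is proportional to $a_j$.

**Lemma 4.2.**

(i) *We have $\Pi(s_{ij})=t_it_j\,s_{i+1,j+1}$, where $t_j$ depends only on $j$ modulo $2m$. The elements $t_1,\dots,t_{2m-1}$ are nonzero constants, and $t_{2m}$ is a nonzero multiple of $K_{2\varepsilon_1}$.*

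(ii) *The specialization $X$ of $\operatorname{ad}E_1$ acts by $X(s_{ij})=\langle\dot a_i,a_j\rangle+\langle a_i,\dot a_j\rangle$, where*
$$\dot a_j=\begin{cases}-a_{j+1}& \text{if } j\equiv1 \pmod{2m},\\[2pt] \dfrac{s_{m+2,2m+2}}{s_{m+1,2m+1}}\,a_{j-1}&\text{if } j\equiv m+2\pmod{2m},\\[8pt] 0&\text{otherwise.}\end{cases}$$

*Proof.* (i) Put $a'_j=\bar g_c\,\Pi(a_j)$. By Lemma 2.2, $a'_{j+2m}=\bar L^{-1}a'_j$ and $\langle a'_i,a'_j\rangle=\Pi(s_{ij})$.

For $1\leqslant j\leqslant m$ we have $\dot c\,v_{j'}=t_ja_{j+1}$ and $\bar u_+^{-1}\dot c\,v_j=t_{m+j}a_{m+j+1}$, with coefficients of the stated form. For $j=m$ this uses $a_{m+1}=v_1$ and $a_{2m+1}=K_{-2\varepsilon_1}\bar u_+^{-1}v_{1'}$. Now (2.8) gives
$$a'_j\in t_ja_{j+1}+\operatorname{span}(a_2,\dots,a_j),\qquad a'_{m+j}\in t_{m+j}a_{m+j+1}+\operatorname{span}(a_{m+2},\dots,a_{m+j}).$$
The vectors $a'_j$ satisfy the orthogonality relations in (4.1). So $(*)$ yields $a'_j=t_ja_{j+1}$ for all $j$.

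(ii) Put $g=\exp(te_{\alpha_1})$. Form the vectors $a_j$ for the matrix $g^{-1}\bar Lg$, apply $g$ to them, and call the results $a_j(t)$. Then $X(s_{ij})$ is the derivative of $\langle a_i(t),a_j(t)\rangle$ at $t=0$, and $a_{j+2m}(t)=\bar L^{-1}a_j(t)$.

We have $a_1(t)=a_1-ta_2$, and $a_j(t)=a_j$ for $2\leqslant j\leqslant m$. The vector $a_{m+j}(t)$ is the unique element of $v_j+\operatorname{span}(v_1,\dots,v_{j-1})$ which is orthogonal to $a_{2m+1}(t),\dots,a_{2m+j-1}(t)$. It does not depend on $t$ unless $j=2$. For $j=2$, differentiating the orthogonality condition gives the stated formula. $\square$

By the *basic functions* we mean the $s_{ij}$ with $j>i+m$, where the pair $(i,j)$ is taken modulo $(2m,2m)$, together with the $\bar p_k$. The *length* of $s_{ij}$ is $j-i-m$, and the length of $\bar p_k$ is $2mk$. From now on a *monomial* is a product of some $K_\lambda$, $\lambda\in\mathbb Z^m$, and basic functions. Its length is the sum of the lengths of these functions. Let $\mathcal P_d$ be the span of the monomials whose basic factors all have length at most $d$.

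Since $a_{m+j}=v_j+\sum_{i<j}s_{i,m+j}v_i$, the corner entries of $\bar L^{-k}$ lie in $\mathcal P_d$ for some $d$ depending only on $k$. Lemma 4.1 therefore shows that for each $D$ there is $d$, independent of $n$, such that
$$x\in\mathrm A_m(n)\ \text{integral},\quad\deg x\leqslant D\qquad\Longrightarrow\qquad\bar x\in\mathcal P_d. \tag{4.2}$$

For $p\in\mathbb Z$ put $\nu_p=\nu\circ\Pi^p$, both on $\mathrm U$ and on $\bar{\mathrm U}$.

**Lemma 4.3.** *Fix $d$ and let $n$ be large. The monomials spanning $\mathcal P_d$ are linearly independent. The value of $\nu_p$ on a linear combination of them is the maximum of its values on the monomials which occur. These values do not depend on $n$.*

*Proof.* Let $I$ be the span of $v_{1'},\dots,v_{r'}$. The leading part of $\bar L^{-1}$ with respect to $\nu$ is $Q=\bar u_+^{-1}h_I\bar u_-^{-1}$, where $h_I$ agrees with $h^{-1}$ on $I$ and vanishes on the other basis vectors. Fix $k_0$. We claim that for large $n$ the corner entries and traces of $Q,\dots,Q^{k_0}$ are algebraically independent.

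Extend endomorphisms of $I$ by zero in the same way. Let $U_\pm\subset N_\pm$ be the unipotent radicals of the parabolic subgroups with Levi factor $GL(I)$. The closure of the set of values of $Q$ contains $U_+\operatorname{End}(I)\,U_-$. For $A\in\operatorname{End}I$ we have $U_-A=AU_+=\{A\}$, and $U_+GL(I)U_-$ is dense in $G$. So this closure contains every $G$-conjugate of every such $A$. It is enough to realize arbitrary corners and traces by these conjugates.

Take a coordinate subspace $I_0\subset I$ of dimension $2m(k_0+1)+k_0$, and let $I_0^*$ be the dual coordinate subspace. Let $A\in\operatorname{End}I_0$ be the direct sum of $2m$ nilpotent Jordan blocks of size $k_0+1$ and a diagonal matrix of size $k_0$. The diagonal part can be chosen to give arbitrary traces of $A,\dots,A^{k_0}$.

Let $z_1,\dots,z_{2m}$ be cyclic vectors of the Jordan blocks. By adding vectors from $I_0^*$ to them, we can give arbitrary values to all $\langle z_a,A^kz_b\rangle$ with $1\leqslant k\leqslant k_0$. Adding vectors orthogonal to $I_0\oplus I_0^*$ does not change these values. If $r\geqslant\dim I_0+2m$, it allows us to give the $z_a$ the Gram matrix of the standard basis of $V_+\oplus V_-$. By Witt's theorem, an element of $G_N$ carries the $z_a$ to that basis. Composing with a reflection of $V_0$ if necessary, we may take this element in $G$. This proves the claim.

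For $1\leqslant i,j\leqslant2m$ and $k\geqslant0$, the function $s_{i,j+2mk}$ has $\nu\leqslant2k$, and its part with $\nu=2k$ is $\langle a_i,Q^ka_j\rangle$. The corresponding part of $\bar p_k$ is $\operatorname{tr}Q^k$. Take these parts for all basic functions with $k\leqslant k_0$, and adjoin $K_{-2\varepsilon_1},\dots,K_{-2\varepsilon_m}$. This is a list of $4m^2k_0+k_0$ elements. By (4.1), the field which they generate contains the $4m^2k_0+k_0$ elements in the claim. So the list is algebraically independent.

This proves the lemma for $p=0$. It also shows that, in the range considered,
$$\nu(\bar p_k)=2k,\qquad\nu(s_{ij})=2\,\#\{l\in2m\mathbb Z: i\leqslant l<j\}\quad(j\geqslant i+m). \tag{4.3}$$
By Lemma 4.2(i), $\Pi$ permutes the monomials up to nonzero scalars, by a rule independent of $n$. The general case follows. $\square$

Thus each formal monomial has well-defined values $\nu_p$, attained for all large $n$.

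**Lemma 4.4.**

(i) *Let $f,f'$ be monomials of the same weight such that $\nu_p(f')\leqslant\nu_p(f)$ for all $p$. Then $f'$ is not longer than $f$. If the lengths are equal, then $\nu_p(f')=\nu_p(f)$ for all $p$.*

(ii) *For any $a$, there are only finitely many monomials of a given weight with $\nu_p\leqslant a$ for $0\leqslant p<2m$.*

*Proof.* Put $\Sigma=\nu_0+\dots+\nu_{2m-1}$. It vanishes on units, since $c^m=-1$ on $\mathbb Z^m$. By (4.3) and Lemma 4.2(i),
$$\Sigma(s_{ij})=2(j-i-m)+\delta_i+\delta_j\qquad(j\geqslant i+m),$$
where the numbers $\delta_i$ depend only on $i$ modulo $2m$. Taking $j=i+m$ shows that $\delta_{i+m}=-\delta_i$. So there is a linear form $\delta$ with $\delta(-\eta_i)=\delta_i$. Also $\Sigma(\bar p_k)=4mk$. Hence every monomial $f$ satisfies
$$\Sigma(f)=2\operatorname{length}(f)+\delta(\operatorname{weight}f).$$
Applying this to $\Pi^p f$ and $\Pi^pf'$ for every $p$ proves (i).

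In (ii), the same formula bounds the length. It remains to bound the factor $K_\lambda$. We have $\nu_p(K_\lambda)=-|c^p\lambda|$. These linear forms span the dual of $\mathbb Q^m$ and come in opposite pairs, so upper bounds on them confine $\lambda$ to a finite set. $\square$

The last ingredient is a determinant identity, which plays the role of the Sylvester theorem in [HM]. Fix $k\geqslant1$ and put
$$y_i=s_{i,i+m+2mk}\,s_{i,i+m}^{-1}\qquad(i\in\mathbb Z/2m).$$
These elements have weight zero. By Lemma 4.2(i) and (4.3), $\Pi(y_i)=y_{i+1}$ and $\nu_p(y_i)=2k$ for all $p$.

**Lemma 4.5.** *For large $n$, the element $\bar p'_k+k(y_1+\dots+y_{2m})$ is a linear combination of monomials which involve no $s_{ij}$ of length at least $2mk$. These monomials have length at most $2mk$ and satisfy $\nu_p\leqslant2k$ for all $p$.*

*Proof.* By (4.2), $\bar p'_k$ is a combination of monomials to which Lemma 4.3 applies. It has weight zero and is fixed by $\Pi$, so $\nu_p(\bar p'_k)\leqslant2k$ for all $p$. By Lemma 4.4(i), its monomials have length at most $2mk$. One which contains an $s_{ij}$ of length $2mk$ has the form $\pm K_\lambda y_i$ with $\nu_p(K_\lambda)=0$ for all $p$, so $\lambda=0$. By $\Pi$-invariance, all the $y_i$ have the same coefficient. It remains to compute it.

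Put $B=\bar L^{-1}$. Let $B_-$ be its diagonal block on $V_-$, let $\pi_\pm$ be the projections onto $V_\pm$, and let $S(u)$ be the corner of $(1-uB)^{-1}$. For any endomorphism $Z$ of $V_+\oplus V_-$ we have
$$\det(1-uB+Z)=\det(1-uB)\,\det(1+ZS(u)).$$
Take $Z=z\pi_+-\pi_-$ and compare the coefficients of $z^m$. By the Gauss decomposition, the Schur complement of $B_-$ in the submatrix of $B$ on $V_0\oplus V_-$ is $\bar L'^{-1}$. We obtain
$$u^m\det B_-\,\det(1-u\bar L'^{-1})=\det(1-uB)\,\det(S(u)-\pi_-). \tag{4.4}$$

This expresses $\bar p'_k$ through the basic functions. By Lemma 4.3 they are independent variables, so we may substitute values for them. Set $K_\lambda=1$ and $y_1=\dots=y_m=t$, and set all other basic $s_{ij}$ equal to zero. Then $B_-=1$ and, to the order needed, $S(u)-\pi_-=(1+tu^k)\pi_++u\pi_-$. Taking logarithms in (4.4) gives $\bar p'_k=\bar p_k-kmt+\text{const}$. So the common coefficient is $-k$. $\square$

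## 5 Olshanski algebra associated with $\mathrm U_q(\mathfrak g_N)$

Give length $0$ to $\mathrm R$, length $1$ to each $b_i$, and length $2mk$ to $x_k$ and $x'_k$. Let $\hat{\mathrm Y}^{(l)}$ be the span of the products of generators of total length at most $l$. By (3.3), the space $\Phi_n(\hat{\mathrm Y}^{(l)})$ is stable under $\Pi^{\pm1}$.

Let $f$ be a monomial of length $l$. A *good lift* of $f$ is an integral element $\hat f\in\Phi_n(\hat{\mathrm Y}^{(l)})$ of the same weight which specializes to $f$ and satisfies
$$\nu_p(\hat f)\leqslant\nu_p(f)\qquad\text{for all } p\in\mathbb Z.$$
A product of good lifts is a good lift. Up to a scalar, so is the image of a good lift under $\Pi^{\pm1}$.

**Proposition 5.1.** *Every monomial has, for all large $n$, a good lift whose degree is bounded independently of $n$.*

*Proof.* The elements $K_\lambda$ and $p_k$ are good lifts of their specializations. So it is enough to treat the $s_{ij}$, and we use induction on their length $l$. For each $l$ it suffices to lift one of them, since the others are then obtained by applying $\Pi,\dots,\Pi^{2m-1}$ and multiplying by units.

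Let $l=1$. The element $(q-q^{-1})\tilde F_1$ specializes to $s_{1,m+2}$. By (3.3), its image under any $\Pi^p$ is a unit times a homogeneous element of $\mathrm U^+$ or $\mathrm U^-$. All terms (2.4) of that image have the same Cartan factor, so specialization does not change $\nu$. Thus we have a good lift. By (3.1), $(q-q^{-1})E_1$ is then a multiple of a good lift of a monomial $f_1$ of length one.

Let $l\geqslant2$. Choose $s=s_{ij}$ of length $l-1$ with $j\equiv1\pmod{2m}$, and let $\hat s$ be its good lift. The element $x=\operatorname{ad}E_1(\hat s)$ is integral and lies in $\Phi_n(\hat{\mathrm Y}^{(l)})$. By (2.3),
$$\nu_p(x)\leqslant\nu_p(f_1s)\qquad\text{for all }p. \tag{5.1}$$
By Lemma 4.3, every monomial of $\bar x=X(s)$ satisfies the same bounds. By Lemma 4.4(i), those of length $l$ satisfy them with equality.

Suppose first that $2m\nmid l$. Then $i\not\equiv m+2\pmod{2m}$. By Lemma 4.2(ii), $\bar x$ equals $-s_{i,j+1}$, possibly plus the shorter term $-s_{i+1,j}$. Removing that term with its good lift preserves (5.1). This gives a good lift of $s_{i,j+1}$.

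Suppose now that $l=2mk$. We may take $i=m+2$ and $j=2m+1+l$. Lemma 4.2(ii) gives
$$\bar x=s_{m+2,2m+2}\,(y_{m+1}-y_{m+2}).$$
Divide by the unit and apply powers of $\Pi$. We find that every difference $y_i-y_{i+1}$ has an integral lift of weight zero in $\Phi_n(\hat{\mathrm Y}^{(l)})$ with all $\nu_p\leqslant2k$. By Lemma 4.5 and the induction hypothesis, the sum $y_1+\dots+y_{2m}$ has such a lift too, obtained from $p'_k$ by subtracting good lifts. Linear combinations of these lifts give good lifts of the basic functions of length $l$.

It remains to bound the degrees. The operator $\operatorname{ad}E_1$ raises degree by at most one, and $\Pi$ satisfies (3.2). By Lemma 4.4(ii), the units and monomials used above belong to a finite set independent of $n$. So the degrees stay bounded. $\square$

**Proposition 5.2.**

(i) *For each $D$ there is $l$ such that, for all large $n$, every element of $\mathrm A_m(n)$ of degree at most $D$ lies in $\Phi_n(\hat{\mathrm Y}^{(l)})$.*

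(ii) *For each $l$, the map $\Phi_n$ is injective on $\hat{\mathrm Y}^{(l)}$ for all large $n$.*

*Proof.* (i) The weights of the elements in question lie in a finite subset of $\mathbb Z^m$ independent of $n$. So we may fix the weight $\mu$. By (3.2), there is $a$, independent of $n$, such that these elements satisfy $\nu_p\leqslant a$ for $0\leqslant p<2m$.

Let $\mathcal M$ be the set of monomials of weight $\mu$ which satisfy the same inequalities. It is finite by Lemma 4.4(ii). For large $n$ its members have good lifts of degree at most $D'$, where $D'\geqslant D$ is independent of $n$. Put
$$Z=\{x\in\mathrm A_m(n):\ x\text{ has weight }\mu,\quad\deg x\leqslant D',\quad\nu_p(x)\leqslant a\ \text{ for } 0\leqslant p<2m\}.$$
This space contains both the elements in question and the good lifts. By (4.2), its integral elements specialize into some $\mathcal P_d$ with $d$ independent of $n$. By Lemma 4.3, for large $n$ they specialize into the span of $\mathcal M$. By principle (S), the good lifts span $Z$.

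(ii) Modulo shorter terms, the $b_i$ satisfy the quantum Serre relations of type $A^{(1)}_{2m-1}$. The algebra defined by these relations has the graded dimension of the enveloping algebra of the positive part of $\widehat{\mathfrak{sl}}_{2m}$ [L, 33.1]. Counted with multiplicity, this Lie algebra has $2m$ roots of each height not divisible by $2m$, and $2m-1$ roots of each height $2mk$. After we add $x_k$ and $x'_k$, these numbers coincide with the numbers of basic functions of each length.

Hence $\hat{\mathrm Y}^{(l)}$ is generated as a left $\mathrm R$-module by $h$ elements, where $h$ is the number of products of basic functions of total length at most $l$. By Lemma 4.3, the good lifts of these products are linearly independent over $\mathrm R$ for large $n$. So the composition
$$\mathrm R^h\twoheadrightarrow\hat{\mathrm Y}^{(l)}\to\mathrm A_m(n)$$
has image of rank $h$. Since $\mathrm R$ is a commutative domain, the composition is injective. $\square$

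**Theorem 5.3.** *For every $n\geqslant0$ the homomorphism $\Phi_n$ is surjective. That is, $\mathrm A_m(n)$ is generated by $\varphi_n(\mathrm Y_m)$ and the Casimir elements $p_k,p'_k$.*

*Proof.* The case $n=0$ is Proposition 3.3. By Lemma 4.1(ii), it remains to show that $\mathrm F_D(n)\subset\operatorname{im}\Phi_n$ for each $D$ and all $n\geqslant1$. By Lemma 4.1(i) and principle (S), this inclusion follows from the statement below.

> $(**)$ For $k\leqslant D$, each corner entry of $\bar L^k$ is the specialization of an integral element of $\mathrm F_k(n)\cap\operatorname{im}\Phi_n$.

For large $n$, statement $(**)$ follows from Proposition 5.2(i), applied to the corner entries of $L^k$. We now descend from $n\geqslant3$ to $n-2$.

Let $x$ be a corner entry of $L^k$ with $k\leqslant D$. By the induction hypothesis, $x\in\mathrm F_D(n)\subset\operatorname{im}\Phi_n$. Let $x_0$ be the constant term of the Laurent polynomial $\chi T_\tau(x)$ in $K_{\varepsilon_1}$. By Proposition 3.4, $x_0\in\operatorname{im}\Phi_{n-2}$. It is integral and even. Since neither $T_\tau$ nor $\chi$ increases $\nu$, we have $\nu(x_0)\leqslant2k$.

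Next we show that $x_0$ is ad-finite in $\mathrm U_1$. For $2\leqslant i\leqslant m$, the element $T_\tau(x)$ is $i$-finite by (2.1), because $x$ is $(i-1)$-finite. By Lemma 2.2, $T_\tau(x)$ is a polynomial in the entries of $L$ and in $\tilde F_1,\dots,\tilde F_m$. So it is also $i$-finite for $i>m$. Both $\chi$ and the passage to the constant term commute with $\operatorname{ad}\mathrm U_1$. Hence $x_0\in\mathrm F_k(n-2)$.

Finally we compute $\bar x_0$. The specialization of $\chi$ sends $\bar L$ to the block diagonal matrix with blocks $K_{-2\varepsilon_1}$, $\bar L_1$, $K_{2\varepsilon_1}$, where $L_1$ is the matrix $L$ of $\mathrm U_1$. The roots in (2.9) for $w=\tau$ are $\varepsilon_1-\varepsilon_2,\dots,\varepsilon_1-\varepsilon_{m+1}$, so $\chi$ sends $\bar g_\tau$ to $\dot\tau$. Therefore $\bar x_0$ is a nonzero multiple of the corresponding corner entry of $\bar L_1^k$. This proves $(**)$ for $n-2$. $\square$

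**Definition 5.4.** The *Olshanski algebra* $\mathrm A_m$ of type $B$, $C$ or $D$ is the algebra of sequences $(z_n)$ such that
$$z_n\in\mathrm A_m(n),\qquad o_n(z_n)=z_{n-2},\qquad\sup_n\deg z_n<\infty .$$
Here $n$ runs over the odd positive integers in type $B$, and over the even nonnegative integers in types $C$ and $D$.

**Theorem 5.5.** *In each of the types $B$, $C$ and $D$, the homomorphisms $\Phi_n$ define an isomorphism*
$$\mathbb K[x_1,x_2,\dots]\otimes\mathbb K[x'_1,x'_2,\dots]\otimes\mathrm Y_m\ \cong\ \mathrm A_m .$$

*Proof.* The images of each generator of $\hat{\mathrm Y}$ have bounded degree, and they are compatible by Proposition 3.4. So the map is well defined. It is injective by Proposition 5.2(ii).

Let $(z_n)\in\mathrm A_m$. By Proposition 5.2(i) there is $l$ such that $z_n=\Phi_n(y^{(n)})$ with $y^{(n)}\in\hat{\mathrm Y}^{(l)}$ for all large $n$. Applying $o_n$ gives $\Phi_{n-2}(y^{(n)})=\Phi_{n-2}(y^{(n-2)})$. By Proposition 5.2(ii), the $y^{(n)}$ are equal to one element $y$ for all large $n$. Applying the maps $o_n$ again, we get $z_n=\Phi_n(y)$ for every $n$. $\square$

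## 6 Skew representations of $\mathrm Y_m$

Let $V(\lambda)$ be the finite-dimensional irreducible $\mathrm U$-module with highest weight $\lambda$. Spinor weights are allowed. For a dominant weight $\mu$ of $\mathfrak g_n$, let $V(\lambda)^+_\mu$ be the space of $\mathrm U'$-highest vectors of weight $\mu$ in $V(\lambda)$. This is the multiplicity space for the restriction to $\mathrm U'$. The homomorphism $\varphi_n$ makes it a $\mathrm Y_m$-module, which we call a *skew representation*.

The automorphism $\sigma$ acts on weights by changing the sign of the last coordinate in type $D$, and trivially otherwise. If $\sigma\lambda=\lambda$, then $\sigma$ is implemented by a unique involution of $V(\lambda)$ which fixes the highest vector. If also $\sigma\mu=\mu$, this involution preserves $V(\lambda)^+_\mu$.

**Theorem 6.1.** *Suppose that $V(\lambda)^+_\mu\ne0$. It is an absolutely irreducible $\mathrm Y_m$-module if $\mathfrak g_N$ is symplectic, or if $n=0$, or if $(\sigma\lambda,\sigma\mu)\ne(\lambda,\mu)$. In the remaining cases, each nonzero eigenspace of $\sigma$ in $V(\lambda)^+_\mu$ is an absolutely irreducible $\mathrm Y_m$-module.*

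*Proof.* For $n=0$ this is Proposition 3.3, so let $n\geqslant1$. Let $\mathcal B$ be the direct sum of the algebras $\operatorname{End}V(\lambda')$ over the distinct weights $\lambda'\in\{\lambda,\sigma\lambda\}$.

Consider the image in $\mathcal B$ of the ad-finite part of $\mathrm U^{\rm ev}$. It contains the $K_{-2\omega}$ for dominant $\omega\in P$. Being finite-dimensional, it contains their inverses, and hence also the $E_i$ and $\tilde F_i$. Under these operators the modules $V(\lambda')$ are absolutely irreducible and pairwise non-isomorphic. So the image is all of $\mathcal B$.

This surjection commutes with $\operatorname{ad}\mathrm U'$ and $\sigma$, and both actions are completely reducible. Hence $\mathrm A_m(n)$ maps onto the $\sigma$-invariant part of
$$\mathcal B^{\mathrm U'}=\bigoplus_{\lambda',\mu'}\operatorname{End}V(\lambda')^+_{\mu'} .$$
The automorphism $\sigma$ carries the summand indexed by $(\lambda,\mu)$ to the one indexed by $(\sigma\lambda,\sigma\mu)$. If these summands differ, the invariants project onto the whole of $\operatorname{End}V(\lambda)^+_\mu$. If they coincide, the invariants project onto the sum of the endomorphism algebras of the eigenspaces of $\sigma$. In the symplectic case there is only one eigenspace.

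The elements $p_k$ and $p'_k$ act on $V(\lambda)^+_\mu$ by scalars. So by Theorem 5.3, the algebras $\mathrm Y_m$ and $\mathrm A_m(n)$ have the same image in $\operatorname{End}V(\lambda)^+_\mu$. $\square$

**Corollary 6.2.** *In each of the types $B$, $C$ and $D$, every nonzero element of $\mathrm Y_m$ acts nontrivially in some skew representation.*

*Proof.* By Proposition 5.2(ii), its image in $\mathrm U$ is nonzero for large $n$. This image acts nontrivially on some $V(\lambda)$. Since it commutes with $\mathrm U'$, it acts nontrivially on some $V(\lambda)^+_\mu$. $\square$

## References

[CO] Conley C.H., Ovsienko V., Lagrangian configurations and symplectic cross-ratios, *Math. Ann.* **375** (2019).

[DKP] De Concini C., Kac V.G., Procesi C., Quantum coadjoint action, *J. Amer. Math. Soc.* **5** (1992), 151–189.

[DP] De Concini C., Procesi C., Quantum groups, in *D-modules, Representation Theory, and Quantum Groups*, Lecture Notes in Math., Vol. 1565, Springer, 1993, 31–140.

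[D] Drinfeld V.G., On almost cocommutative Hopf algebras, *Leningrad Math. J.* **1** (1990), 321–342.

[GHX] Gao Y., Hu N., Xia L., Quantized GIM algebras and their images in quantized Kac–Moody algebras, *Algebr. Represent. Theory* **24** (2021).

[GX] Gao Y., Xia L., Finite-dimensional representations for a class of generalized intersection matrix Lie algebras, *Comm. Algebra* **44** (2016).

[HM] Hopkins M.J., Molev A.I., A $q$-analogue of the centralizer construction and skew representations of the quantum affine algebra, *SIGMA* **2** (2006), 092.

[J] Jantzen J.C., *Lectures on Quantum Groups*, Graduate Studies in Mathematics, Vol. 6, Amer. Math. Soc., 1996.

[JZ] Jing N., Zhang J., Twisted $q$-Yangians and Sklyanin determinants, arXiv:2408.04340.

[JL1] Joseph A., Letzter G., Local finiteness of the adjoint action for quantized enveloping algebras, *J. Algebra* **153** (1992), 289–318.

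[JL2] Joseph A., Letzter G., Separation of variables for quantized enveloping algebras, *Amer. J. Math.* **116** (1994), 127–177.

[KP] Kent R.P., Peifer D., A geometric and algebraic description of annular braid groups, *Internat. J. Algebra Comput.* **12** (2002), 85–97.

[K] Kolb S., Quantum symmetric Kac–Moody pairs, *Adv. Math.* **267** (2014), 395–469, arXiv:1207.6036.

[L] Lusztig G., *Introduction to Quantum Groups*, Birkhäuser, 1993.

[M] Molev A.I., Skew representations of twisted Yangians, *Selecta Math. (N.S.)* **12** (2006), 1–38, math/0408303.

[MO] Molev A., Olshanski G., Centralizer construction for twisted Yangians, *Selecta Math. (N.S.)* **6** (2000), 269–317, q-alg/9712050.

[MRS] Molev A.I., Ragoucy E., Sorba P., Coideal subalgebras in quantum affine algebras, *Rev. Math. Phys.* **15** (2003), 789–822, math/0208140.

[O1] Olshanski G.I., Representations of infinite-dimensional classical groups, limits of enveloping algebras, and Yangians, in *Topics in Representation Theory*, Adv. Soviet Math., Vol. 2, Amer. Math. Soc., 1991, 1–66.

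[O2] Olshanski G.I., Twisted Yangians and infinite-dimensional classical Lie algebras, in *Quantum Groups (Leningrad, 1990)*, Lecture Notes in Math., Vol. 1510, Springer, 1992.

[P] Procesi C., The invariant theory of $n\times n$ matrices, *Adv. Math.* **19** (1976), 306–381.
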